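\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ex}{\mathrel{\tau}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Banach spaces $C(K)$ which determine the dimension of $K$}
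\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\in\{1,2,\dots,\infty\}$ we construct, in ZFC, a separable connected compact space $K$ such that every compact space $L$ with $C(L)$ isomorphic to $C(K)$ has covering dimension $n$. Such spaces had been obtained under Jensen's principle $\diamondsuit$. More generally, the isomorphism class of $C(K)$ can force $L$ to have the same extension properties, for maps into polyhedra, as any prescribed nondegenerate metrizable continuum. Every operator on our spaces is a multiplication plus a weakly compact operator, so they are extremely non-complex and have only trivial isometries.
\end{abstract}

\maketitle

\section{Introduction}

Scalars are real, compact spaces are Hausdorff, and operators are linear and bounded. For $g\in C(K)$, let $M_g$ be the operator of multiplication by $g$. We say that $C(K)$ has \emph{few operators} if every operator on it has the form $M_g+S$ with $g\in C(K)$ and $S$ weakly compact.

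The isometric type of $C(K)$ determines $K$, while its isomorphic type may say very little about it. By Milutin's theorem \cite{Mil}, all uncountable metrizable compact spaces give the same Banach space, whatever their dimension. Bessaga and Pe\l czy\'nski \cite{BP} asked whether every $C(K)$ is isomorphic to some $C(L)$ with $L$ zero-dimensional. Koszmider \cite{Kos} showed that this is not so, by building a connected $K$ for which $C(K)$ is indecomposable. Under the continuum hypothesis his space has few operators, and in ZFC it has a slightly weaker property. Plebanek \cite{Ple} obtained a non-separable connected $K$ with few operators in ZFC. Koszmider, Mart\'{\i}n and Mer\'{\i} \cite{KMM1,KMM2} proved that such spaces are \emph{extremely non-complex}, that is, $\|\Id+T^2\|=1+\|T^2\|$ for every operator $T$. By carrying further connectedness properties through the construction, they obtained spaces with trivial isometry group whose duals have large isometry groups.

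These results leave open how much of the topology of $K$ can be prescribed, and how much of it the Banach space remembers. The basic case is the covering dimension. Assuming $\diamondsuit$, G\l odkowski \cite{Glo} constructed, for every $n\geq1$, a separable connected $K$ with few operators such that $\dim L=n$ whenever $C(L)$ is isomorphic to $C(K)$. The existence of such spaces in ZFC was left open there, and we know of no later solution.

Our main result (Theorem~\ref{thm:main}) is that they exist in ZFC, and that more than the dimension can be prescribed. For a compact space $X$ and a compact polyhedron $P$, write $X\ex P$ if every continuous map from a closed subset of $X$ into $P$ extends continuously to $X$. Thus $\dim X\leq n$ means $X\ex S^n$. We prove the following.

\begin{quote}
{\slshape For every metrizable continuum $Y$ with more than one point there is a separable connected compact space $K$ such that $C(K)$ has few operators and, whenever $C(L)$ is isomorphic to $C(K)$, the relations $L\ex P$ and $Y\ex P$ hold for the same polyhedra $P$.}
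\end{quote}

Cubes give every dimension. Pontryagin surfaces show that cohomological dimensions can be determined too.

We follow the scheme of \cite{Kos}, which has its roots in \cite{Hay}. Sums of disjoint sequences of functions are adjoined in a transfinite recursion, and an almost disjoint family is used to keep certain pairs of sets unseparated. As in \cite{Ple}, all functions are taken from one extremally disconnected space. The difficulty is that adjoining a single sum may raise the dimension, and in \cite{Glo} it is $\diamondsuit$ that makes it possible to control this. We adjoin instead \emph{all} bounded sums supported by a given disjoint sequence of sets, and only afterwards pass to a small subalgebra. The large extension never raises the dimension. Moreover, for most choices of a subsequence it solves none of the approximation problems that we have promised to leave unsolved, and this keeps the dimension from falling. A second kind of extension, which blows up points, gives few operators in the strong sense stated above.

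Section~\ref{sec:prelim} contains preliminaries. In Section~\ref{sec:iso} we identify the spaces $L$ with $C(L)$ isomorphic to a given $C(K)$ with few operators. The two extensions are studied in Section~\ref{sec:steps}, and the recursion is carried out in Section~\ref{sec:main}.

We write $\cc$ for the cardinality of the continuum, $M(K)$ for the dual of $C(K)$, and $|\cdot|$ for the Euclidean norm. A sequence of functions $(f_n)$ is \emph{disjoint} if $f_nf_k=0$ for $n\neq k$. An \emph{almost disjoint family} consists of infinite subsets of $\N$ with finite pairwise intersections. There is one of cardinality $\cc$.

\section{Notation and preliminary results}\label{sec:prelim}

We use two classical facts about a bounded set $W\subseteq M(K)$; see \cite[Chapter VII]{Die}. By the Dieudonn\'e--Grothendieck theorem, $W$ is relatively weakly compact if and only if
\begin{equation}\label{eq:DG}
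\sup_{\mu\in W}|\mu|(B_n)\longrightarrow0
\end{equation}
for every sequence of pairwise disjoint open sets $B_n$. In that case \eqref{eq:DG} also holds for pairwise disjoint Borel sets. By Rosenthal's lemma, given $\mu_n\in W$, pairwise disjoint Borel sets $B_n$ and $\eps>0$, there is an infinite $a\subseteq\N$ with $\sum_{k\in a\setminus\{n\}}|\mu_n|(B_k)<\eps$ for all $n\in a$.

Subalgebras of $C(X)$ are understood to be closed and unital. For a subalgebra $A$ we denote its spectrum by $K_A$ and the quotient map by $\rho_A:X\to K_A$, and we identify $A$ with $C(K_A)$. For $v\in C(X)^m$ and $p\in K_A$ put
$$
\osc_A(v,p)=\diam v\bigl(\rho_A^{-1}(p)\bigr).
$$

\begin{lemma}\label{lem:approx}
If $Z\subseteq K_A$ is compact and $\osc_A(v,p)<\eps$ for all $p\in Z$, then some $w\in A^m$ satisfies $|w-v|<\eps$ on $\rho_A^{-1}(Z)$.
\end{lemma}

\begin{proof}
Since $\rho_A$ is closed, each $p\in Z$ has a neighbourhood $V$ with $\diam v(\rho_A^{-1}(V))<\eps$. Choose a value of $v$ over each member of a finite subcover, and combine these values by a partition of unity.
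\end{proof}

Polyhedra are compact and nonempty. There are countably many up to homeomorphism, and we fix one representative $P\subseteq\R^d$ of each. Let $P_t$ be the closed $t$-neighbourhood of $P$. For each $P$ we fix numbers $0<\eta\leq\delta$ and a retraction $r:P_{4\delta}\to P$ such that $|r(\xi)-\xi|\leq\delta$ on $P_\eta$.

The relation $X\ex P$ passes to closed subsets of $X$, and it holds for finite $X$. It also holds if $X$ is metrizable, $\dim X\leq1$ and $P$ is connected. We refer to \cite{Eng,Dra} for these facts and for dimension theory in general. Part (b) of the next lemma is Dowker's well-known argument.

\begin{lemma}\label{lem:ext}
Let $X$ be compact and let $P$ be a polyhedron.
\begin{enumerate}
\item[(a)] Let $F\subseteq X$ be closed, and let $u:F\to P$ and $v:X\to P_{2\delta}$ be continuous with $|v-u|\leq2\delta$ on $F$. Then $u$ has a continuous extension $X\to P$.
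\item[(b)] Let $Z\subseteq X$ be closed. If $Z\ex P$, and $H\ex P$ for every compact $H\subseteq X\setminus Z$, then $X\ex P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). Extend $u-v|_F$ to a map $w:X\to\R^d$ with $|w|\leq2\delta$, and take $r\circ(v+w)$.

(b). A map $F\to P$ extends to $F\cup Z$ and then, by means of Tietze's theorem and $r$, to a closed neighbourhood $V$ of $F\cup Z$. It remains to extend it from the boundary of $V$ to the compact set $X\setminus\operatorname{int}V$, which misses $Z$.
\end{proof}

We say that $v\in C(X)^d$ is a \emph{$P$-completion} of $u\in C(X)^d$ if $v$ takes values in $P$ and $|v-u|\leq\delta$ at all points where $\dist(u,P)<\eta$.

\begin{lemma}\label{lem:compl}
Let $A$ be a subalgebra of $C(X)$. If $K_A\ex P$, then every $u\in A^d$ has a $P$-completion in $A^d$. Conversely, if the elements of a dense subset of $A^d$ have $P$-completions in $A^d$, then $K_A\ex P$.
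\end{lemma}

\begin{proof}
For the first assertion, extend $r\circ u$ from the closed set $\{u\in P_\eta\}$. For the second, let $u_0:F\to P$ be given, with $F\subseteq K_A$ closed. By Tietze's theorem, the dense set contains some $u$ with $|u-u_0|<\eta$ on $F$. A $P$-completion $v$ of $u$ satisfies $|v-u_0|\leq2\delta$ on $F$, so Lemma~\ref{lem:ext}(a) applies.
\end{proof}

Part (b) below is a version of Marde\v{s}i\'c's factorization theorem \cite{Mar}.

\begin{corollary}\label{cor:LS}
Let $\cE$ be a set of polyhedra. Call a subalgebra $A$ \emph{$\cE$-good} if $K_A\ex P$ for all $P\in\cE$.
\begin{enumerate}
\item[(a)] The closure of a directed union of $\cE$-good subalgebras is $\cE$-good.
\item[(b)] Let $B$ be $\cE$-good and let $\kappa$ be infinite. Every subset of $B$ of density at most $\kappa$ lies in an $\cE$-good subalgebra of $B$ of density at most $\kappa$.
\end{enumerate}
\end{corollary}

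\begin{proof}
Part (a) is immediate from Lemma~\ref{lem:compl}. For (b), start with a dense subset of the given set, of cardinality at most $\kappa$. Alternately take the unital algebra it generates over $\mathbb Q$, and add the coordinates of a $P$-completion in $B^d$ for each $P\in\cE$ and each $d$-tuple obtained so far. After $\omega$ rounds take the closure and apply Lemma~\ref{lem:compl}.
\end{proof}

\section{Spaces $C(L)$ isomorphic to a $C(K)$ with few operators}\label{sec:iso}

The results of this section are essentially known; see \cite[Theorem~2.4]{Kos}, \cite{Sch} and \cite{Glo}. We include short proofs of the statements that we need. Throughout the section, $K$ has no isolated points and $C(K)$ has few operators.

\begin{lemma}\label{lem:groth}
Every weak$^*$ null sequence in $M(K)$ is weakly null.
\end{lemma}

\begin{proof}
If not, some weak$^*$ null sequence $(\sigma_n)$ is not relatively weakly compact. After passing to a subsequence, \eqref{eq:DG} gives $\eps>0$ and a disjoint sequence $(f_n)$ in the unit ball with $\sigma_n(f_n)>\eps$. Choose norm-one functions $e_n$ supported in $\{f_{n+1}\neq0\}$, and points $x_n$ with $e_n(x_n)=1$. The operator $Tf=\sum_n\sigma_n(f)e_n$ satisfies $Tf_n(x_n)>\eps$. Write $T=M_g+S$ with $S$ weakly compact. As $f_n(x_n)=0$, we get $Tf_n(x_n)=(S^*\delta_{x_n})(f_n)$, and this tends to $0$ by \eqref{eq:DG}, a contradiction.
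\end{proof}

\begin{theorem}\label{thm:rigid}
If $C(L)$ is isomorphic to $C(K)$, there are finite sets $F\subseteq K$ and $F'\subseteq L$ such that $K\setminus F$ is homeomorphic to $L\setminus F'$. Consequently, $L\ex P$ if and only if $K\ex P$, for every polyhedron $P$.
\end{theorem}

\begin{proof}
Let $\Phi:C(L)\to C(K)$ be an isomorphism. Since $K$ has no isolated points, $M_g$ is weakly compact only for $g=0$. So for each $h\in C(L)$ there is a unique $g\in C(K)$ with $\Phi M_h\Phi^{-1}-M_g$ weakly compact. The map $h\mapsto g$ is a unital algebra homomorphism, hence $g=h\circ\varphi$ for a continuous $\varphi:K\to L$. Put $\mu_x=\Phi^*\delta_x$. Taking adjoints, we see that for every $h\in C(L)$ the set
\begin{equation}\label{eq:wc}
\bigl\{(h-h(\varphi(x)))\,\mu_x\,:\,x\in K\bigr\}
\end{equation}
is relatively weakly compact. Write $\mu_x=a(x)\delta_{\varphi(x)}+\nu_x$, where $\nu_x(\{\varphi(x)\})=0$.

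\noindent\emph{Claim~1.} The set $W=\{\nu_x:x\in K\}$ is relatively weakly compact.

Otherwise there are points $x_n$, pairwise disjoint open sets $B_n\subseteq L$ and $\eps>0$ with $|\nu_{x_n}|(B_n)>\eps$. Let $\lambda_n$ be the normalized restriction of $|\nu_{x_n}|$ to $B_n$. By \eqref{eq:DG} applied to \eqref{eq:wc}, the sequence $\sigma_n=\lambda_n-\delta_{\varphi(x_n)}$ is weak$^*$ null. The property in Lemma~\ref{lem:groth} is invariant under isomorphisms, so $(\sigma_n)$ is weakly null. As $|\sigma_n|(\{\varphi(x_n)\})=1$, \eqref{eq:DG} shows that $\varphi(x_n)$ takes only finitely many values. Then $\{\lambda_n\}$ is relatively weakly compact, which is impossible because $\lambda_n(B_n)=1$.

\noindent\emph{Claim~2.} The union $F$ of the fibres of $\varphi$ with more than one point is finite.

Otherwise there are pairwise disjoint two-point sets $\{x_n,y_n\}$ with $\varphi(x_n)=\varphi(y_n)$. Choose $s_n,t_n$ with $|s_n|+|t_n|=1$ and $s_na(x_n)+t_na(y_n)=0$. The measures $s_n\delta_{x_n}+t_n\delta_{y_n}$ fail \eqref{eq:DG}. Their images $s_n\nu_{x_n}+t_n\nu_{y_n}$ under the isomorphism $\Phi^*$ form a relatively weakly compact set by Claim~1, a contradiction.

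\noindent\emph{Claim~3.} The open set $L\setminus\varphi(K)$ is finite.

Otherwise it supports a disjoint sequence of norm-one functions $h_n$. Then $\|\Phi h_n\|=\sup_x|\nu_x(h_n)|\to0$ by Claim~1, which is impossible.

Put $F'=\varphi(F)\cup(L\setminus\varphi(K))$. The closed map $\varphi$ restricts to a homeomorphism of $K\setminus F$ onto $L\setminus F'$. The last assertion follows from Lemma~\ref{lem:ext}(b).
\end{proof}

\section{Two ways of enlarging an algebra of functions}\label{sec:steps}

In this section $M$ is a metrizable compact space without isolated points and $\cE$ is a set of connected polyhedra. Let $G$ be the Gleason cover of $M$ \cite{Gle}, that is, the extremally disconnected compact space which maps irreducibly onto $M$. We regard $C(M)$ as a subalgebra of $C(G)$, and we use the following standard properties \cite{GJ,Gle}.
\begin{enumerate}
\item[(G1)] Open subsets of $G$ have open closures, and disjoint open sets have disjoint closures. Every bounded continuous function on a dense subset of $G$ extends continuously to $G$.
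\item[(G2)] Every nonempty open subset of $G$ contains the preimage of a nonempty open subset of $M$.
\end{enumerate}
By (G2), we may fix a countable dense set $D\subseteq G$ whose points have distinct images in $M$. In particular, $C(G)$ has cardinality $\cc$. For $f\in C(G)$, we denote by $\supp f$ the clopen set $\overline{\{f\neq0\}}$. All subalgebras of $C(G)$ considered below contain $C(M)$.

\begin{definition}
A \emph{target} is a family $\cO=(O_y)_{y\in G}$ of subsets of some $\R^m$. Its \emph{support} is $\{y:O_y\neq\R^m\}$. A function $v\in C(G)^m$ \emph{hits} $\cO$ if there is $\eps>0$ such that $O_y$ contains the open ball $B(v(y),\eps)$ for every $y\in G$. A subalgebra $A$ hits $\cO$ if some element of $A^m$ does.

A set $\cP$ of targets is \emph{firm over $A$} if
\begin{enumerate}
\item[(F1)] $A$ hits no member of $\cP$;
\item[(F2)] for every $\cO\in\cP$ and every finite $F\subseteq K_A$ there is $\cO'\in\cP$, with $O_y\subseteq O'_y$ for all $y$, such that $F$ misses the closure of the image in $K_A$ of the support of $\cO'$.
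\end{enumerate}
\end{definition}

The functions which hit a given target form an open set. Condition (F2) is preserved by unions of sets of targets. It also passes from $A$ to any larger algebra, as one sees by projecting $F$ to $K_A$.

There is an easy way to arrange (F2). By an \emph{interval} we mean a nondegenerate closed subinterval of $[0,1]$ with rational endpoints. Given a target $\cO$, a function $\theta\in A$ and an interval $J$, let $\cO^J$ be the target which agrees with $\cO$ on $\theta^{-1}(J)$ and equals $\R^m$ elsewhere. The countable set of all the $\cO^J$ satisfies (F2) over $A$, because $J$ has a subinterval which misses $\theta(F)$.

\begin{definition}
Let $\aleph_0\leq\kappa<\cc$. A \emph{state of size $\kappa$} is a pair $(A,\cP)$, where $A$ is an $\cE$-good subalgebra of density at most $\kappa$, and $\cP$ is a set of at most $\kappa$ targets which is firm over $A$. A state $(A',\cP')$ \emph{extends} $(A,\cP)$ if $A\subseteq A'$ and $\cP\subseteq\cP'$.
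\end{definition}

We turn to the first extension. Let $(U_n)$ be pairwise disjoint clopen subsets of $G$. For $b\subseteq\N$ put $U_b=\overline{\bigcup_{n\in b}U_n}$. By (G1), $U_b$ is clopen and
\begin{equation}\label{eq:inter}
U_b\cap U_{b'}=U_{b\cap b'}.
\end{equation}
Let $(h_n)$ be a bounded sequence in $C(G)$ with $h_n=0$ off $U_n$. Again by (G1), there is a unique continuous function which equals $h_n$ on $U_n$ for $n\in b$ and vanishes off $U_b$. We denote it by $\sum_{n\in b}h_n$. Given a subalgebra $A$, the functions
\begin{equation}\label{eq:form}
g+\sum_{n\in b}h_n\qquad\bigl(g,h_n\in A,\ \ h_n=0\text{ off }U_n,\ \ \sup_n\|h_n\|<\infty\bigr)
\end{equation}
are closed under sums and products. Let $A_b$ be the closure of this set of functions.

\begin{prop}\label{prop:sums}
Let $(A,\cP)$ be a state of size $\kappa$, let $(U_n)$ be as above, and let $\mathcal D$ be an almost disjoint family.
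\begin{enumerate}
\item[(a)] $A_b$ is $\cE$-good for every $b\subseteq\N$.
\item[(b)] For all but at most $\kappa$ sets $b\in\mathcal D$, the algebra $A_b$ hits no member of $\cP$.
\item[(c)] For each of these $b$ and each $f\in A_b$ there is a state $(A',\cP)$ of size $\kappa$ with $A\cup\{f\}\subseteq A'\subseteq A_b$.
\end{enumerate}
\end{prop}

\begin{proof}
(a). Fix $P\in\cE$. By Lemma~\ref{lem:compl}, it suffices to find a $P$-completion in $A_b^d$ for each $u=g+\sum_{n\in b}h_n$ whose coordinates are as in \eqref{eq:form}. Let $v_0:K_A\to P$ be a continuous extension of $r\circ g$ from $\{g\in P_\eta\}$. For $n\in b$ consider the map which equals $v_0$ on $\{h_n=0\}$ and $r\circ(g+h_n)$ on $\{g+h_n\in P_\eta\}$. These are closed subsets of $K_A$, and the two definitions agree on their intersection. So the map has a continuous extension $v_n:K_A\to P$.

The function $v_n-v_0\in A^d$ vanishes off $U_n$, and its norm is at most $\diam P$. Hence
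$$
v=v_0+\sum_{n\in b}(v_n-v_0)
$$
belongs to $A_b^d$. On $U_n$, $n\in b$, we have $(u,v)=(g+h_n,v_n)$, and off $U_b$ we have $(u,v)=(g,v_0)$. Thus, on a dense open subset of $G$, $v$ takes values in $P$ and equals $r\circ u$ wherever $u\in P_\eta$. By continuity, $v(G)\subseteq P$ and $v=r\circ u$ on the open set $\{\dist(u,P)<\eta\}$. So $v$ is a $P$-completion of $u$.

(b). Fix $\cO\in\cP$ and a dense set $H\subseteq A^m$ of cardinality at most $\kappa$. If $A_b$ hits $\cO$, then $\cO$ is hit by a function
$$
v_b=g_b+\sum_{n\in b}h^b_n\qquad\text{with }g_b\in H.
$$
It is enough to show that $b\mapsto g_b$ is injective on the set of such $b\in\mathcal D$. Suppose that $b\neq b'$ and $g_b=g_{b'}=g$. Since $b\cap b'$ is finite, the function
$$
v=g+\sum_{n\in b\cap b'}h_n^b
$$
belongs to $A^m$. On $U_{b\cap b'}$ it equals $v_b$. Any other point $y$ lies outside $U_b$ or outside $U_{b'}$ by \eqref{eq:inter}, so $v(y)=g(y)$ is one of the values $v_b(y)$, $v_{b'}(y)$. Therefore $v$ hits $\cO$, contrary to (F1).

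(c). Apply Corollary~\ref{cor:LS}(b) inside $A_b$.
\end{proof}

For the second extension, we say that $g\in C(G)$ is \emph{almost in $A$} if the set $\{p\in K_A:\osc_A(g,p)\geq\eps\}$ is finite for every $\eps>0$. The functions which are almost in $A$ form a closed subalgebra containing $A$. Let $A[g]$ be the subalgebra generated by $A$ and $g$. Part (b) below is a case of Fedorchuk's theorem on fully closed maps \cite{Fed}.

\begin{prop}\label{prop:blow}
Let $A$ be a subalgebra, of any density, and let $g$ be almost in $A$.
\begin{enumerate}
\item[(a)] Every set of targets which is firm over $A$ is firm over $A[g]$.
\item[(b)] If $A$ is $\cE$-good, then so is $A[g]$.
\end{enumerate}
\end{prop}

\begin{proof}
(a). Let $\cP$ be firm over $A$. Suppose that $v\in A[g]^m$ and $\cO\in\cP$ satisfy $B(v(y),2\eps)\subseteq O_y$ for all $y$. The set $F=\{p:\osc_A(v,p)\geq\eps\}$ is finite. Take $\cO'$ as in (F2). By Lemma~\ref{lem:approx}, some $w\in A^m$ satisfies $|w-v|<\eps$ on the support of $\cO'$. Then $w$ hits $\cO'$, a contradiction.

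(b). Put $X=K_{A[g]}$ and let $\pi:X\to K_A$ be the natural map. Then $g$ embeds each fibre of $\pi$ into $\R$. For a finite $F\subseteq K_A$, let $A^F$ consist of the elements of $A[g]$ which are constant on $\pi^{-1}(p)$ for every $p\notin F$.

We claim that $A^{\{p\}}$ separates the points of $\pi^{-1}(p)$. Consider the equivalence relation on $X$ given by $x\sim x'$ if $x=x'$ or $\pi(x)=\pi(x')\neq p$. Let $(x,x')$ be in its closure, with $x\neq x'$. Then $\pi(x)=\pi(x')$, so $|g(x)-g(x')|>\eps$ for some $\eps>0$. Equivalent pairs close to $(x,x')$ satisfy the same inequality, so they lie over the finite set $\{q\neq p:\osc_A(g,q)\geq\eps\}$. Hence so does $(x,x')$, and $x\sim x'$. The relation is therefore closed, the quotient is Hausdorff, and the claim follows.

By the Stone--Weierstrass theorem, the directed union of the $A^F$ is dense in $A[g]$. The map $K_{A^F}\to K_A$ is injective over the complement of $F$, and the preimage of $F$ is homeomorphic to a compact subset of $\R$. As the members of $\cE$ are connected, $A^F$ is $\cE$-good by Lemma~\ref{lem:ext}(b). We conclude by Corollary~\ref{cor:LS}(a).
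\end{proof}

The last lemma of the section supplies the functions $\theta$ needed for (F2). Fix a sequence $(q_k)_{k\geq0}$ dense in $[0,1]$, and write $|s|$ for the length of $s\in2^{<\omega}$.

\begin{lemma}\label{lem:theta}
Let $(A,\cP)$ be a state of size $\kappa$ and let $Z\subseteq K_A$ be infinite. There are a state $(A',\cP)$ of size $\kappa$ extending it, a function $\theta\in A'$, and distinct points $p_s\in Z$ $(s\in2^{<\omega})$, such that on each set $\rho_A^{-1}(p_s)$ all functions of $A'$ are constant and $\theta=q_{|s|}$.
\end{lemma}

\begin{proof}
Choose points $p_n\in Z$ with pairwise disjoint neighbourhoods, and a disjoint sequence of norm-one functions $h_n\in A$ with $h_n(p_n)=1$. Put $U_n=\supp h_n$, and take an infinite set $b$ as in Proposition~\ref{prop:sums}(b). Since $\rho_A^{-1}(p_n)\subseteq U_n$, every function in $A_b$ is constant on $\rho_A^{-1}(p_n)$. Re-index $b$ by $2^{<\omega}$ and apply Proposition~\ref{prop:sums}(c) to $\theta=\sum_s q_{|s|}h_s$.
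\end{proof}

\section{The construction of the main example}\label{sec:main}

Fix a metrizable continuum $Y$ with more than one point, and let
$$
\cE=\{P\,:\,Y\ex P\}.
$$
Every member of $\cE$ is connected, because $Y$ is connected and has two distinct points.

We first choose the space $M$. Let $C\subseteq[0,1]$ be the Cantor set, let $y_0\in Y$, and embed the continuum
$$
R=(Y\times C)\cup(\{y_0\}\times[0,1])
$$
in the Hilbert cube $Q$. Joining by segments finer and finer chains of points of $R$, each more and more dense in $R$, we get a path $\psi:[0,\infty)\to Q$ whose set of cluster points at infinity is $R$.

Let $N\subseteq[0,\infty)\times[0,1]$ be the union of the translates of the standard Sierpi\'nski carpet by the vectors $(k,0)$, $k\geq0$. The space $N$ is one-dimensional, locally compact, connected and locally connected. Like the carpet, it has no local cut points, so a connected open subset of $N$ remains connected after a finite set is removed.

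Let $M$ be the closure of $\{(z,\psi(z_1)):z\in N\}$ in $(N\cup\{\infty\})\times Q$, where $z_1$ is the first coordinate of $z$. With the obvious identifications, $M=N\cup R$, and $N$ is open and dense in $M$. From now on we use the notation of Section~\ref{sec:steps} for these $M$ and $\cE$.

\begin{lemma}\label{lem:start}
There is a state $(C(M),\cP_0)$ of size $\aleph_0$ with the following property. If a subalgebra $A$ hits no member of $\cP_0$, then $K_A$ is connected and $K_A\ex P$ fails for every $P\notin\cE$.
\end{lemma}

\begin{proof}
Let $P\in\cE$. The space $Y\times C$ is an inverse limit of finite disjoint unions of copies of $Y$, so $Y\times C\ex P$ by Corollary~\ref{cor:LS}(a). Compact subsets of $R\setminus(Y\times C)$ and of $N$ have dimension at most one. Two applications of Lemma~\ref{lem:ext}(b) give $R\ex P$ and $M\ex P$. Thus $C(M)$ is $\cE$-good.

The set $\cP_0$ consists of targets of two kinds. For the first kind, fix a countable base $\mathcal B$ of $N$ made of nonempty connected open sets with compact closures in $N$. Let $V_0,V_1\in\mathcal B$ be disjoint, and let $W\supseteq V_0\cup V_1$ be a connected finite union of members of $\mathcal B$. Define a target by letting $O_y$ be
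\begin{itemize}
\item $(-\infty,0)$ over $V_0$, and $(0,\infty)$ over $V_1$;
\item $\R\setminus\{0\}$ over the rest of $W$, and $\R$ elsewhere.
\end{itemize}
The algebra $C(M)$ does not hit it, as $W$ is connected. Given a finite $F\subseteq M$, the set $W\setminus F$ is connected. So we may choose $V_i'\in\mathcal B$ with $\overline{V_i'}\subseteq V_i\setminus F$, and join $V_0'$ to $V_1'$ by a finite chain of members of $\mathcal B$ whose closures lie in $W\setminus F$. This proves (F2).

If $K_A$ is disconnected, then $A$ contains a nonconstant function with values $\pm1$. By (G2), it equals $-1$ over some $V_0\in\mathcal B$ and $1$ over some $V_1\in\mathcal B$. It therefore hits a target of the first kind.

For the second kind, let $P\notin\cE$, and fix a closed $Y_0\subseteq Y$ and a map $u:Y_0\to P$ with no continuous extension $Y\to P$. For each nonempty clopen $C'\subseteq C$, define a target by letting $O_y$ be
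\begin{itemize}
\item the closed ball of radius $\delta$ about $u(z)$, over a point $(z,c)\in Y_0\times C'$;
\item $P_\delta$ over $(Y\setminus Y_0)\times C'$, and $\R^d$ elsewhere.
\end{itemize}
If an element of $C(M)^d$ hit it, then its restriction to one set $Y\times\{c\}$ and Lemma~\ref{lem:ext}(a) would give an extension of $u$. Condition (F2) holds because $C'$ can be shrunk so that $Y\times C'$ misses a given finite set.

Finally, suppose that $K_A\ex P$. The map given by $u$ on the preimage of $Y_0\times C$ in $K_A$ extends to a map $K_A\to P$, and this extension hits the target corresponding to $C'=C$.
\end{proof}

The recursion has two types of steps, described in the next two lemmas.

\begin{lemma}\label{lem:function}
Let $g\in C(G)$. Every state $(A,\cP)$ of size $\kappa$ extends to a state $(A',\cP')$ of size $\kappa$ such that either $g\in A'$, or $g$ hits a member of $\cP'$.
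\end{lemma}

\begin{proof}
If $g$ is almost in $A$, take $(A[g],\cP)$, which is a state by Proposition~\ref{prop:blow}. Otherwise $Z=\{p:\osc_A(g,p)\geq\eps\}$ is infinite for some $\eps>0$. Take $A'$, $\theta$ and $(p_s)$ from Lemma~\ref{lem:theta}, put $O_y=B(g(y),\eps/3)$, and add to $\cP$ all the targets $\cO^J$. The function $g$ hits each of them. Suppose that some $v\in A'$ hits $\cO^J$, and choose $s$ with $q_{|s|}\in J$. On $\rho_A^{-1}(p_s)$ the function $v$ is constant and $|v-g|<\eps/3$. Hence $\osc_A(g,p_s)\leq2\eps/3$, contrary to $p_s\in Z$.
\end{proof}

A \emph{test} is a sequence $(f_n,x_n)$, where $(f_n)$ is a bounded disjoint sequence in $C(G)$ and the $x_n$ are distinct points of $D$, such that $x_n\notin\supp f_k$ for all $n$ and $k$. Given a test, we put $U_n=\supp f_n$ and $f_b=\sum_{n\in b}f_n$.

\begin{lemma}\label{lem:test}
Let $(A,\cP)$ be a state of size $\kappa$, and let $(f_n,x_n)$ be a test with all $f_n\in A$. There are a state $(A',\cP')$ of size $\kappa$ extending $(A,\cP)$, an infinite $b\subseteq\N$ with $f_b\in A'$, and a member of $\cP'$ which is hit by every $v\in C(G)$ satisfying
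\begin{equation}\label{eq:sep}
v(x_n)\geq\tfrac32\quad(n\in b),\qquad v(x_n)\leq\tfrac12\quad(n\notin b).
\end{equation}
\end{lemma}

\begin{proof}
The points $\rho_A(x_n)$ are distinct. Lemma~\ref{lem:theta} gives a state $(B,\cP)$ of size $\kappa$ extending $(A,\cP)$, a function $\theta\in B$, and distinct indices $n(s)$, $s\in2^{<\omega}$, with $\theta(x_{n(s)})=q_{|s|}$. The sets
$$
b(t)=\{n(s)\,:\,s\subset t\}\qquad(t\in2^\omega)
$$
form an almost disjoint family of cardinality $\cc$. Let $\cO_t$ be the target which is $(1,\infty)$ at $x_{n(s)}$ for $s\subset t$, is $(-\infty,1)$ at $x_{n(s)}$ for $s\not\subset t$, and is $\R$ elsewhere. We claim that each of the following fails for at most $\kappa$ values of $t$.
\begin{enumerate}
\item[(i)] $B_{b(t)}$ hits no member of $\cP$.
\item[(ii)] $B$ hits none of the targets $\cO_t^J$.
\item[(iii)] No point $x_n$ belongs to $U_{b(t)}$.
\end{enumerate}
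For (i) this is Proposition~\ref{prop:sums}(b). For (ii), observe that if $v$ hits $\cO_t^J$, then
$$
\{s\,:\,q_{|s|}\in J,\ v(x_{n(s)})>1\}
$$
is an infinite set of initial segments of $t$. So $v$ and $J$ determine $t$, and $v$ may be taken in a fixed dense subset of $B$ of cardinality at most $\kappa$. For (iii), each $x_n$ lies in no $U_k$, so by \eqref{eq:inter} it lies in $U_{b(t)}$ for at most one $t$.

As $\kappa<\cc$, some $t$ satisfies (i)--(iii). Put $b=b(t)$. By (iii), every function of the form \eqref{eq:form} in $B_b$ agrees on $\{x_n:n\in\N\}$ with a function in $B$. So, by (ii), $B_b$ hits none of the $\cO_t^J$. Take $A'$ with $B\cup\{f_b\}\subseteq A'\subseteq B_b$ from Proposition~\ref{prop:sums}(c), and add to $\cP$ all the $\cO_t^J$. Every function satisfying \eqref{eq:sep} hits these targets.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
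For every metrizable continuum $Y$ with more than one point there is a separable connected compact space $K$ with the following properties.
\begin{enumerate}
\item[(a)] Every operator on $C(K)$ has the form $M_g+S$, with $g\in C(K)$ and $S$ weakly compact.
\item[(b)] If $L$ is compact and $C(L)$ is isomorphic to $C(K)$, then for every polyhedron $P$ we have $L\ex P$ if and only if $Y\ex P$. In particular, $\dim L=\dim Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
There are $\cc$ functions in $C(G)$ and $\cc$ tests. List them all in a sequence of length $\cc$ in which each occurs cofinally often. We define increasing states $(A_\alpha,\cP_\alpha)$ of size $|\alpha|+\aleph_0$, for $\alpha<\cc$, starting with the state of Lemma~\ref{lem:start}.

If the $\alpha$-th entry is a function, we apply Lemma~\ref{lem:function}. If it is a test whose functions belong to $A_\alpha$, we apply Lemma~\ref{lem:test}. Otherwise we change nothing. At a limit stage we take the closure of the union of the algebras, and the union of the sets of targets. This is a state by Corollary~\ref{cor:LS}(a), and because the functions hitting a target form an open set.

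Put $A=\bigcup_{\alpha<\cc}A_\alpha$ and $\cP=\bigcup_{\alpha<\cc}\cP_\alpha$. Since $\cc$ has uncountable cofinality, every countable subset of $A$ lies in some $A_\alpha$. Hence $A$ is closed, and every test with functions in $A$ has been treated by Lemma~\ref{lem:test}. Moreover, $A$ is $\cE$-good and $\cP$ is firm over $A$.

Let $K=K_A$, and identify $D$ with its image, which is dense in $K$. By Lemma~\ref{lem:start}, $K$ is connected, and $K\ex P$ holds exactly for $P\in\cE$. As $K$ is connected and infinite, it has no isolated points. So (b) will follow from (a) and Theorem~\ref{thm:rigid}. To prove (a), fix an operator $T$ on $A=C(K)$.

\noindent\emph{Claim~1.} Every $g\in C(G)$ which is almost in $A$ belongs to $A$.

By Proposition~\ref{prop:blow}(a), $g$ hits no member of $\cP$. So the first alternative of Lemma~\ref{lem:function} occurred when $g$ was treated.

\noindent\emph{Claim~2.} If $(f_n)$ is a disjoint sequence in the unit ball of $A$, and $x_n\in D$ satisfy $f_n(x_n)=0$, then $Tf_n(x_n)\to0$.

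Suppose not, and put $\mu_n=T^*\delta_{x_n}$. After passing to a subsequence, changing signs and multiplying $T$ by a constant, we have $\mu_n(f_n)>3$ for all $n$. Subtracting from $f_n$ its truncation to a short interval $[-\gamma,\gamma]$, we get
$$
\mu_n(f_n)>2\qquad\text{and}\qquad x_n\notin\supp f_n .
$$
Every measure $\mu$ satisfies $\mu(f_n)\to0$, so we may assume that the $x_n$ are distinct. Each $x_n$ lies in at most one of the sets $\supp f_k$. If one of these sets contains infinitely many $x_n$, we keep only those $n$. If not, we thin out the sequence recursively. In both cases we obtain a test. By Rosenthal's lemma we may also assume that
\begin{equation}\label{eq:ros}
\sum_{k\neq n}|\mu_n|(\{f_k\neq0\})<\tfrac12\qquad(n\in\N).
\end{equation}

Let $\{a_\xi:\xi<\omega_1\}$ be an almost disjoint family. Each subsequence $(f_n,x_n)_{n\in a_\xi}$ is a test. So there is an infinite $b_\xi\subseteq a_\xi$ such that $f_{b_\xi}\in A$ and no $v\in A$ satisfies \eqref{eq:sep} with $b=b_\xi$. Consider the Borel subsets of $K$ given by
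$$
\Delta_\xi=\{f_{b_\xi}\neq0\}\setminus\bigcup_k\{f_k\neq0\}.
$$
For $\xi\neq\zeta$, the product $f_{b_\xi}f_{b_\zeta}$ is the finite sum of the $f_k^2$ with $k\in b_\xi\cap b_\zeta$. Hence the $\Delta_\xi$ are pairwise disjoint, and there is $\xi$ with $|\mu_n|(\Delta_\xi)=0$ for all $n$. Put $b=b_\xi$. On $\{f_k\neq0\}$ the function $f_b$ equals $f_k$ if $k\in b$, and $0$ otherwise. Therefore
$$
Tf_b(x_n)=\mu_n(f_b)=\sum_{k\in b}\mu_n(f_k).
$$
By \eqref{eq:ros}, the function $Tf_b\in A$ satisfies \eqref{eq:sep}. This contradiction proves the claim.

For $x\in D$ write $T^*\delta_x=a(x)\delta_x+\nu_x$, where $\nu_x(\{x\})=0$.

\noindent\emph{Claim~3.} The weak closure $W$ of $\{\nu_x:x\in D\}$ is weakly compact.

Otherwise there are $\eps>0$, points $x_n\in D$ and pairwise disjoint open sets $B_n\subseteq K$ with $|\nu_{x_n}|(B_n)>\eps$. By regularity, there are $f_n$ in the unit ball, supported in $B_n\setminus\{x_n\}$, with $\nu_{x_n}(f_n)>\eps$. Then $Tf_n(x_n)>\eps$, contrary to Claim~2.

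\noindent\emph{Claim~4.} There is $g\in A$ such that $a-g|_D\in c_0(D)$.

Let $\Gamma$ be the closure in $K\times\R$ of the graph of the bounded function $a$. Its sections $\Gamma(p)$ are compact and nonempty. The map $p\mapsto T^*\delta_p$ is weak$^*$ continuous and $W$ is weak$^*$ closed, so
$$
T^*\delta_p-t\delta_p\in W\qquad\bigl(t\in\Gamma(p)\bigr).
$$
Thus $(\diam\Gamma(p))\,\delta_p\in W-W$. By \eqref{eq:DG}, for each $\eps>0$ only finitely many $p$ satisfy $\diam\Gamma(p)\geq\eps$.

It follows that, off a countable set $Z\subseteq K$, $\Gamma$ is the graph of a continuous function. The fibres of $\rho_A$ are nowhere dense by (G2), so $G\setminus\rho_A^{-1}(Z)$ is dense by Baire's theorem. By (G1), there is $g\in C(G)$ with $g(y)\in\Gamma(\rho_A(y))$ on this dense set, and hence for all $y\in G$. Then $\osc_A(g,p)\leq\diam\Gamma(p)$ for every $p$, so $g\in A$ by Claim~1. Finally, $|a(x)-g(x)|\leq\diam\Gamma(x)$ for $x\in D$, which proves the claim.

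Put $S=T-M_g$. By Claims~3 and~4, the measures
$$
S^*\delta_x=\nu_x+(a(x)-g(x))\delta_x\qquad(x\in D)
$$
form a relatively weakly compact set. Its closed absolutely convex hull is weakly compact by Krein's theorem, and hence weak$^*$ closed. Since $D$ is dense in $K$, this hull contains the image under $S^*$ of the unit ball of $M(K)$. By Gantmacher's theorem, $S$ is weakly compact.
\end{proof}

Taking for $Y$ the cube $[0,1]^n$ or the Hilbert cube, we obtain the result announced in the title.

\begin{example}
{\slshape For every $n\in\{1,2,\dots,\infty\}$ there is, in ZFC, a separable connected compact space $K_n$ such that $C(K_n)$ has few operators and $\dim L=n$ for every compact $L$ with $C(L)$ isomorphic to $C(K_n)$. In particular, $C(K_\infty)$ is not isomorphic to any $C(L)$ with $L$ finite-dimensional.}
\end{example}

Spaces of equal dimension can be told apart as well. For a prime $q$, let $P(q)$ be obtained by attaching a disc to a circle by a map of degree $q$. A compact space $X$ with $\dim X\leq2$ has cohomological dimension $\dim_{\Z/q}X\leq1$ if and only if $X\ex P(q)$. The Pontryagin surface $\Pi_p$ is a two-dimensional metrizable continuum with $\dim_{\Z/p}\Pi_p=2$ and $\dim_{\Z/q}\Pi_p=1$ for primes $q\neq p$; see \cite{Dra}. The choice $Y=\Pi_p$ gives the following.

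\begin{example}
{\slshape For every prime $p$ there is a compact space $K$ such that every compact $L$ with $C(L)$ isomorphic to $C(K)$ satisfies $\dim L=\dim_{\Z/p}L=2$ and $\dim_{\Z/q}L\leq1$ for all primes $q\neq p$.}
\end{example}

All the spaces $K$ of Theorem~\ref{thm:main} are connected and have no isolated points. So, by \cite{KMM1} and \cite[Section~5]{KMM2}, each $C(K)$ is extremely non-complex, and its only surjective linear isometries are $\pm\Id$. The structure of operators and isometries found in those papers is thus compatible with any prescribed positive dimension.

Our recursion has length $\cc$. We do not know whether, in ZFC, a space $C(K)$ of density $\aleph_1$ can determine a positive dimension. Nor do we know which sets occur as $\{\dim L: C(L)\text{ is isomorphic to }C(K)\}$.

\end{document}
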